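\documentclass[aps,prd,onecolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title{Maximal Duration of N=2 PNGB Quintessence Dark Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The N=2 pseudo-Nambu-Goldstone boson (PNGB) quintessence has been estimated to drive up to 96 e-folds of fast-roll cosmic acceleration. This number rests on an assumed initial fluctuation. In the same quadratic approximation, we determine the maximum over all quantum states with a given bound on the present energy density. If the unstable mode grows as $a^\alpha$, the maximum is $[1/\alpha+\min(1/2,1/\alpha)]\ln(M_p/H)$ at leading order, in place of the standard $(1/\alpha)\ln(M_p/H)$. For the original parameters, with quanta carrying $10^{-6}$ of the dark energy density, an explicit squeezed state gives 163 e-folds and no state gives more. We also prove that a vacuum processed by an arbitrary past history of the effective mass gives fewer than 100 e-folds. Finally, a field that has evolved freely near the hilltop since redshift 49 must have a decay constant above $7.0\times10^{-3}M_p$ for every such history, and above $3.7\times10^{-3}M_p$ for every quantum state.
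\end{abstract}

\maketitle

\section{Introduction}

The origin of the observed cosmic acceleration \cite{SN} remains unexplained. A pseudo-Nambu-Goldstone boson (PNGB) is an attractive candidate for the dark energy behind it, since a shift symmetry protects its very small mass \cite{Frieman}. When the decay constant is sub-Planckian, however, the field has to stay close to a maximum of its potential, and quantum fluctuations limit how long it can do so \cite{GuthPi}.

The standard estimate of this time is due to Linde \cite{Linde}; see Ref.~\cite{KLPS} for dark energy. A fluctuation of order $H$ grows as $a^\alpha$, where $\alpha$ is fixed by the tachyonic mass $m$, and reaches a threshold $Q_*$ after
\beq
\cN\simeq\frac1\alpha\ln\frac{Q_*}{H}
\label{linde}
\eeq
e-folds. Cheon and Lee \cite{CL} applied this estimate to a PNGB with domain wall number N=2, placed on the hilltop by thermal restoration of its $Z_2$ symmetry, and obtained up to 96 e-folds. Similar estimates underlie the limit $m\lesssim H_0\ln(M_p/H_0)$ of Ref.~\cite{ST} and the treatment of hilltops under the trans-Planckian censorship conjecture \cite{TCC}.

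The difficulty is that the state of the field is unknown. Cheon and Lee point out that their thermal mechanism is not realistic. Inflationary diffusion displaces the field \cite{CCPP,Cicoli}, a coupling to curvature can drive it to the top \cite{Chiba}, and oscillating couplings have recently been examined for the same purpose \cite{NY}. Shiu, Tonioni and Tran \cite{STT} have derived bounds that do not depend on initial conditions, but these concern classical homogeneous solutions, which can remain on the hilltop indefinitely.

In this paper we remove the assumption about the initial fluctuation. Our main result, Eqs.~(\ref{main}) and (\ref{main2}), is the largest number of e-folds allowed in any state of bounded energy, together with a state that attains it. It exceeds Eq.~(\ref{linde}) at leading order, and raises the 96 e-folds of Ref.~\cite{CL} to 163. We also prove that Eq.~(\ref{linde}) is, up to a constant, an upper bound for every mechanism that acts on the vacuum through a homogeneous effective mass, and we derive lower bounds on the decay constant.

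The origin of the extra e-folds is simple. A mode of present wave number $k$ leaves the horizon after $\ln(k/H)$ e-folds, and only then starts to grow. If the growing components of all modes with $k<K$ are squeezed, the fall is delayed by $\ln(K/H)$. Each of these modes must be squeezed by a factor $(K/k)^\alpha$ in amplitude, at a cost of order $k^4(K/k)^{2\alpha}$ in energy density. For $\alpha<2$ the shortest modes dominate the cost, and $K$ can be of order $\sqrt{HM_p}$. For $\alpha>2$ the longest modes dominate and the delay is smaller.

Several ingredients are known. Squeezing evades vacuum limits in precision measurement \cite{Caves}. Excited states can lower an inflationary spectrum \cite{ADSS}, and their backreaction confines them to momenta below about $\sqrt{HM_p}$ \cite{Back}. The link between spectra and Jost functions has been used for reconstruction \cite{Jost}. To our knowledge, the optimization over states and the bound for arbitrary histories are new.

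In Section II we define the model, treat an arbitrary history of symmetry breaking and bound the decay constant. In Section III we find the longest possible acceleration. Section IV discusses the consequences and the limitations.

\section{N=2 PNGB FIELD AND AN ARBITRARY HISTORY OF SYMMETRY BREAKING}

The potential is
\beq
V(Q)=M^4\left[1+\cos\frac{Q}{F}\right]=2M^4-\frac12m^2Q^2+\cdots,\qquad F=\frac f2,\quad m=\frac{M^2}{F}.
\eeq
As in Ref.~\cite{CL}, we keep only the displayed terms and let only the constant one gravitate. All our results refer to this approximation. The background is flat, with
\beq
\left(\frac{\dot a}{a}\right)^2=H^2\left(1+\frac{r_m}{a^3}+\frac{r_r}{a^4}\right),\qquad H^2=\frac{2M^4}{3M_p^2},
\label{frw}
\eeq
and $a=1$ at the present time $t_0$. Note that $H$ is a constant. For numerical values we use $H=5\times10^{-61}M_p$, $r_m=3/7$ and $r_r\le1.5\times10^{-4}$. We define
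\beq
\nu=\sqrt{\frac{m^2}{H^2}+\frac94},\qquad \alpha=\nu-\frac32,\qquad \frac{m^2}{H^2}=\frac{3M_p^2}{2F^2}.
\eeq
The choice $f=M_p$ of Ref.~\cite{CL} gives $m^2=6H^2$ and $\alpha=1.3723$.

We expand $Q$ in real orthonormal Fourier modes in a box of comoving volume $\cV\to\infty$, and write $\int_k=\int d^3k/(2\pi)^3$. The amplitudes are $q_j=Q_kb_j+Q_k^*b_j^\dagger$, with $Q_k=u_k/a$. Let $\tau=\int_t^\infty dt/a$ be the remaining conformal time, and let a prime denote $d/d\tau$. Then
\beq
u_k''+(k^2-U)u_k=0,\qquad U=m^2a^2+\frac{a''}{a},\qquad {\rm Im}(u_k^*u_k')=\frac12 .
\label{mode}
\eeq
Let $\bar Q$ be the part of the field made of the tachyonic modes $k\le am$. Its spatially averaged mean square, which includes any homogeneous displacement, is
\beq
W(t)=\frac1\cV\sum_{k\le am}\langle q_j^2(t)\rangle .
\eeq
The duration $\cN$ is the value of $\ln a$ at the first time $t\ge t_0$ at which $W\ge Q_*^2$. For $f=M_p$ we take the threshold of Ref.~\cite{CL}, $Q_*=10^{-3}M_p$, for which Eq.~(\ref{linde}) gives $96.1$.

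We first bound the commutator, which does not depend on the state. With $a_1=a(t_1)$, it is
\beq
[q_j(t),q_j(t_1)]=\frac{iG_k(t_1,t)}{a(t)\,a_1},
\label{comm}
\eeq
where $G_k$ solves Eq.~(\ref{mode}) in each argument and behaves as $\tau-\tau_1$ near coincidence. Suppose that Eqs.~(\ref{frw}) and (\ref{mode}) hold from a time $t_i$ onward, and that
\beq
k\le k_c\equiv0.9\,ma_i,\qquad \tfrac34r_rH^2\le0.19\,m^2a_i^4 .
\label{kc}
\eeq
For a solution $u$ of Eq.~(\ref{mode}), the function $v=a^{1/2}u$ obeys
\beq
\ddot v=\left(\nu^2H^2-\frac{k^2}{a^2}-\frac{3r_rH^2}{4a^4}\right)v ,
\eeq
and the bracket is at least $\nu^2H^2-m^2a_i^2/a^2>0$. The solution that gives $G_k$ starts at $t$ with $v=0$ and $\dot v=a^{-1/2}$, so $v$ and $\dot v$ stay nonnegative. Hence $y=\dot v+\nu Hv$ satisfies
\beq
\dot y\ge\left(\nu H-\frac{m^2a_i^2}{\nu Ha^2}\right)y .
\eeq
Integrating first for $y$ and then for $v$, we obtain, for $t_i\le t\le t_1$,
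\beq
G_k(t_1,t)\ge g(t)\equiv\frac{e^{-L}\sinh[\nu H(t_1-t)]}{\nu H\sqrt{a(t)a_1}},\qquad
L=\frac{m^2a_i^2}{\nu H}\int_{t_i}^\infty\frac{dt}{a^2}.
\label{G}
\eeq

Now let the expansion and the effective mass be arbitrary before $t_i$. We ask only that $U$ be real and integrable on $\tau_1\le\tau<\infty$, as it is after an inflationary beginning, and that the field start in the vacuum, $\sqrt{2k}\,u_ke^{-ik\tau}\to1$ as $\tau\to\infty$. We call this a mass history. It covers thermal masses with any temperature dependence, couplings to curvature or to a classical auxiliary field, and periodic driving. A thermal population or a classical displacement would only increase $W$.

We use the eigenfunction expansion of $-d^2/d\tau^2+U$ on the half line $\tau\ge\tau_1$ with a Dirichlet condition \cite{Titchmarsh}. For integrable $U$, the eigenfunctions of positive energy $k^2$ with unit slope at $\tau_1$ carry the spectral measure $(2/\pi)k^2dk/|\varphi_k(\tau_1)|^2$, where $\varphi_k$ is the solution asymptotic to $e^{ik\tau}$. Here those eigenfunctions are the $G_k$, and $\varphi_k=\sqrt{2k}\,u_k$. Dropping the bound states from Parseval's identity gives, for real square integrable $h$,
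\beq
\int_0^\infty\frac{k\,dk}{\pi|u_k(\tau_1)|^2}\left(\int hG_k\,d\tau\right)^2\le\int h^2d\tau\equiv\|h\|^2 .
\eeq
Take $h=g$ between $t_i$ and $t_1$, and zero earlier. By Eq.~(\ref{G}), $\int hG_kd\tau\ge\|h\|^2$ for $k\le k_c$, and so
\beq
\int_0^{k_c}\frac{k\,dk}{|u_k(\tau_1)|^2}\le\frac{\pi}{\|h\|^2}.
\eeq
The Cauchy-Schwarz inequality gives
\beq
\frac{4k_c^5}{25}=\left(\int_0^{k_c}k^{3/2}dk\right)^2\le\int_0^{k_c}k^2|u_k|^2dk\int_0^{k_c}\frac{k\,dk}{|u_k|^2}.
\eeq
Since $W(t_1)\ge\int_0^{k_c}k^2|u_k|^2dk/(2\pi^2a_1^2)$, we conclude that
\beq
W(t_1)\ge\frac{2k_c^5e^{-2L}}{25\pi^3a_1^3\nu^2H^2}\int_{t_i}^{t_1}\frac{dt}{a^2}\sinh^2[\nu H(t_1-t)] .
\label{hist}
\eeq
The right-hand side contains no information about the history before $t_i$.

Let us apply Eq.~(\ref{hist}) to the future, with $t_i=t_0$ and $m^2=6H^2$. For $a\ge1$, Eq.~(\ref{frw}) gives $H\le\dot a/a\le1.196H$ and $H(t_1-t)\ge\ln(a_1/a)-0.072$. Thus $L\le3/\nu<1.05$, and for $a_1\ge3$ the integral is at least $0.017a_1^{2\nu}/H$. It follows that
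\beq
W(t_1)\ge3\times10^{-5}H^2a_1^{2\alpha},\qquad \cN<100
\label{hundred}
\eeq
for every mass history. For other fast-roll masses the same steps give $\cN\le\alpha^{-1}\ln(Q_*/H)+O(1)$.

We next apply it to the past, with $t_1=t_0$ and $a_i=1/50$. Write $\mu=m/H$ and suppose $\mu\ge61$, so that Eq.~(\ref{kc}) holds. Replacing $\nu H$ by $m$ only weakens Eqs.~(\ref{G}) and (\ref{hist}). From Eq.~(\ref{frw}),
\beq
Ht_0\ge0.806,\quad Ht(a)\le\frac{2a^{3/2}}{3\sqrt{r_m}},\quad
L\le\frac{2\mu a_i^{3/2}}{\sqrt{r_m}}\le0.00865\mu,\quad
\int_{t(a_i)}^{t(2a_i)}\frac{dt}{a^2}\ge\frac{6.26}{H}.
\eeq
Keeping only $a_i\le a\le2a_i$ in Eq.~(\ref{hist}), we find
\beq
W(t_0)\ge7\times10^{-12}H^2\mu^3e^{1.578\mu}.
\eeq
We say that the field is near the hilltop when $W\le(F/10)^2=6\times10^{118}H^2/\mu^2$. This requires $1.578\mu+5\ln\mu\le299.2$, and therefore
\beq
m<174H,\qquad F>7.0\times10^{-3}M_p\qquad\text{(any mass history)}.
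\label{F1}
\eeq

A weaker bound holds with no assumption on the state. The uncertainty relation for Eq.~(\ref{comm}) reads $\langle q_j^2(t_i)\rangle\langle q_j^2(t_0)\rangle\ge G_k^2/(4a_i^2)$. Summing over $k\le k_c$ with the Cauchy-Schwarz inequality and using Eq.~(\ref{G}), we get
\beq
\sqrt{W(t_i)W(t_0)}\ge\frac{k_c^3\,g(t_i)}{12\pi^2a_i}\ge8\times10^{-6}H^2\mu^2e^{0.794\mu}.
\eeq
If the field is near the hilltop at both times, then $0.794\mu+4\ln\mu\le285.3$, which gives
\beq
m<331H,\qquad F>3.7\times10^{-3}M_p\qquad\text{(any quantum state)}.
\label{F2}
\eeq

\section{N=2 PNGB QUINTESSENCE AND THE LONGEST COSMIC ACCELERATION}

In this section the state at $t_0$ is arbitrary. It may be mixed, non-Gaussian or inhomogeneous. To measure its energy, we choose the mode functions with
\beq
u_k(\tau_0)=\frac1{\sqrt{2\omega}},\qquad u_k'(\tau_0)=i\omega u_k(\tau_0),\qquad\omega=\sqrt{k^2+m^2}.
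\eeq
For the field to act as dark energy, its quanta must carry a small fraction $\delta$ of its energy density:
\beq
\frac1\cV\sum_j\omega\langle b_j^\dagger b_j\rangle\le E\equiv2M^4\delta .
\label{budget}
\eeq
Let $\cN_{\max}$ be the supremum of $\cN$ over these states. We consider $H/M_p\to0$ with $\alpha$, $\delta$ and $Q_*/M_p$ fixed. Below, $c$ denotes positive constants that stay fixed in this limit, and $A\asymp B$ means $B/c\le A\le cB$.

We will show that, for $0<\alpha<2$,
\beq
\cN_{\max}=\frac14\ln\frac{16\pi^2E}{\alpha IH^4}+\frac1{2\alpha}\ln\frac{Q_*^2}{CIH^2}+o(1),
\label{main}
\eeq
where, with ${\rm B}$ the Euler beta function,
\beq
C=\frac{2^{2\nu}\Gamma(\nu)^2}{8\pi^3},\qquad
I=\frac1{2\alpha+4}\,{\rm B}\!\left(\frac{\alpha}{\alpha+2},\frac12-\frac{\alpha}{\alpha+2}\right).
\label{CI}
\eeq
For $\alpha\ge2$ the result is
\beq
\cN_{\max}=\frac1\alpha\ln\frac{Q_*\sqrt E}{\ell H^3}+O(1),
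\label{main2}
\eeq
with $\ell=1$ for $\alpha>2$ and $\ell=\ln(M_p/H)$ for $\alpha=2$. Three statements must be checked: (a) no state obeying Eq.~(\ref{budget}) lasts longer; (b) one such state keeps $W<Q_*^2$ for the whole interval; (c) in that state $P_Q\simeq-\rho_Q$ throughout.

We begin with the mode functions. Equation (\ref{frw}) gives $a''/a=2H^2a^2+r_mH^2/(2a)$ and $H\tau=a^{-1}[1+O(a^{-3})]$. For $0<\tau\le\tau_0$, Eq.~(\ref{mode}) therefore has the form
\beq
u_k''+\left(\omega^2-\frac{\nu^2-1/4}{\tau^2}\right)u_k=\Delta(\tau)u_k,\qquad|\Delta|\le cH^2 .
\eeq
For $\Delta=0$ a solution is $w(\omega\tau)$, with $w(z)=\sqrt{\pi z/2}\,H^{(1)}_\nu(z)$. The standard limits of the Bessel functions give $|w|\asymp1+z^{1/2-\nu}$ and $|{\rm Re}\,w|\le c/|w|$. Hence the Green function obeys
\beq
\frac1\omega\left|{\rm Im}[w(\omega\tau)w^*(\omega\tilde\tau)]\right|\le\frac c\omega\,\frac{|w(\omega\tau)|}{|w(\omega\tilde\tau)|}\qquad(\tau\le\tilde\tau).
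\eeq
The Volterra equation for $u_k/w$ thus has a kernel bounded by $cH^2/\omega$, on an interval of length $\tau_0\le1/H$. The initial data agree with those of $w/\sqrt{2\omega}$ up to a phase $\chi_k$ and a relative error $O(H/\omega)$. Gronwall's inequality then gives, uniformly in $\tau$,
\beq
u_k=\frac{e^{i\chi_k}}{\sqrt{2\omega}}\,w(\omega\tau)\left[1+O(H/\omega)\right].
\label{hankel}
\eeq

For bounded $k/H$ we also need a lower bound. By the Volterra equation, $u_k/w$ is continuous in $k$ and $\tau$ up to $\tau=0$. It has no zero at $\tau>0$, because the Wronskian is nonzero. It has none at $\tau=0$ either, since ${\rm Re}\,u_k$ and ${\rm Im}\,u_k$ would then both be multiples of the single solution that decays there. Compactness gives the lower bound, and differentiating the Volterra equation bounds the derivative. For all $k$, therefore,
\beq
|u_k|^2\asymp\frac{1+(\omega\tau)^{1-2\nu}}{\omega},\qquad|u_k'|\le c\left(\omega+\frac1\tau\right)|u_k| .
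\label{two}
\eeq
In particular,
\beq
|Q_k|^2\asymp\frac{H^2}{\tau^{2\alpha}\omega^{2\nu}}\quad(k\le am),\qquad
|Q_k|^2=\frac{2\pi^2CH^2}{\tau^{2\alpha}k^{2\nu}}[1+o(1)]\quad(H\ll k\ll1/\tau).
\label{Qk}
\eeq

We now prove (a) by minimizing $W$ at a fixed time $t_1$. Let $\theta_k=\arg u_k(\tau_1)$, and define Hermitian operators by $e^{i\theta_k}b_j=(X_j+iY_j)/2$. Then
\beq
q_j(t_1)=|Q_k(t_1)|X_j,\qquad[X_j,Y_j]=2i,\qquad4b_j^\dagger b_j=X_j^2+Y_j^2-2 .
\eeq
For $\lambda>0$, put $s_k=|Q_k(t_1)|^2/(\lambda\omega)$ if $k\le a_1m$, and $s_k=0$ otherwise. Every state obeying Eq.~(\ref{budget}) satisfies
\beq
W(t_1)+4\lambda E\ge\frac\lambda\cV\sum_j\omega\left\langle(1+s_k)X_j^2+Y_j^2-2\right\rangle
\ge2\lambda\int_k\omega\left(\sqrt{1+s_k}-1\right).
\label{var}
\eeq
The last step uses the ground state energy of an oscillator. It is an equality in the product of squeezed vacua with
\beq
\langle X_j^2\rangle=\frac1{\sqrt{1+s_k}},\qquad\langle Y_j^2\rangle=\sqrt{1+s_k},\qquad\langle X_jY_j+Y_jX_j\rangle=0 .
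\label{state}
\eeq
This state is homogeneous, isotropic and $Z_2$ symmetric. Its mean square at $t_1$ and its energy density at $t_0$ are
\beq
W_\lambda=\lambda\int_k\frac{\omega s_k}{\sqrt{1+s_k}},\qquad
E_\lambda=\frac14\int_k\omega\left[2\left(\sqrt{1+s_k}-1\right)-\frac{s_k}{\sqrt{1+s_k}}\right].
\label{WE}
\eeq
As $\lambda$ increases, $E_\lambda$ falls continuously from infinity to zero, so we can choose $E_\lambda=E$. The right-hand side of Eq.~(\ref{var}) equals $W_\lambda+4\lambda E_\lambda$. Hence $W(t_1)\ge W_\lambda$ in every allowed state, and $W_\lambda$ is the exact minimum.

To evaluate it, set $p=2\alpha+4$ and define $K$ by
\beq
K^p=\frac{2\pi^2CH^2}{\lambda\tau_1^{2\alpha}} .
\label{K}
\eeq
By Eq.~(\ref{Qk}), $s_k\asymp(K/\omega)^p$ for $k\le a_1m$. Moreover, $s_k\to x^{-p}$ at fixed $x=k/K$ when $H/K\to0$ and $K\tau_1\to0$.

Suppose $\alpha<2$. For $k\ge m$, both integrands in Eq.~(\ref{WE}), written in terms of $x$, are dominated by $cx^3\min(x^{-p/2},x^{-p})$. This is integrable because $4<p<8$. The region $k<m$ contributes a relative amount $O((H/K)^{2-\alpha})$. We may therefore take the limit inside the integrals, and we need
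\beq
\int_0^\infty\frac{x^{3-p}dx}{\sqrt{1+x^{-p}}}=I,\qquad
\int_0^\infty2x^3\left(\sqrt{1+x^{-p}}-1\right)dx=\frac p4I .
\eeq
The first follows by using $x^{-p}$ as the variable, and the second by integrating by parts. Thus
\beq
W_\lambda=\frac{CIH^2}{(K\tau_1)^{2\alpha}}[1+o(1)],\qquad E=\frac{\alpha IK^4}{16\pi^2}[1+o(1)] .
\label{asym}
\eeq
When $W_\lambda\asymp Q_*^2$, we have $K\asymp\sqrt{HM_p}$ and $(K\tau_1)^\alpha\asymp H/M_p$, so both limits assumed above hold. Setting $W_\lambda=Q_*^2$ and using $a_1H\tau_1\to1$ gives the right-hand side of Eq.~(\ref{main}).

For $\alpha\ge2$ the integrals are dominated by $\omega<K$, where $s_k$ is large. Then
\beq
\frac{W_\lambda}{\lambda}\asymp E\asymp\ell H^4\left(\frac KH\right)^{\alpha+2}.
\eeq
With Eq.~(\ref{K}) this gives $W_\lambda E\asymp\ell^2H^6a_1^{2\alpha}$, and $W_\lambda=Q_*^2$ yields the right-hand side of Eq.~(\ref{main2}). In either case every allowed state has reached the threshold by $t_1$. This proves (a).

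For (b), we must show that the enlarged quadratures $Y_j$ do not bring the field to the threshold earlier. Write $e^{-i\theta_k}u_k=R_k+iD_k$ with $R_k$ and $D_k$ real, so that $aq_j=R_kX_j-D_kY_j$. The Wronskian and Eq.~(\ref{two}) give, for $\tau_1\le\tau\le\tau_0$,
\beq
D_k=|u_k|\sin\phi_k,\qquad\phi_k=\int_{\tau_1}^\tau\frac{d\tilde\tau}{2|u_k(\tilde\tau)|^2}\le\frac{c\tau}{|u_k(\tau)|^2}.
\eeq
Using Eq.~(\ref{two}) once more, we find
\beq
|D_k|\le c\,\omega^{-1/2}\min(1,\omega\tau),\qquad|D_k'|\le c\,\omega^{1/2}.
\label{D}
\eeq
Thus $Y_j$ is never amplified. In the state (\ref{state}) we have $W(t)\le W_X+W_Y$, where
\begin{align}
W_X&=\int_{k\le am}\frac{|Q_k(t)|^2}{\sqrt{1+s_k}}\le c\left(\frac{\tau_1}{\tau}\right)^{2\alpha}W_\lambda,\label{WX}\\
W_Y&=\frac c{a^2}\int_{k\le am}\frac{\sqrt{1+s_k}}{\omega}\le cH^2\left(\frac KH\right)^{\alpha+2}.\label{WY}
\end{align}
The first estimate follows from Eq.~(\ref{Qk}), and the second from $\sqrt{1+s_k}\le1+c(K/\omega)^{\alpha+2}$.

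For $\alpha<2$, Eq.~(\ref{WY}) gives $W_Y/Q_*^2\le c(H/M_p)^{1-\alpha/2}\to0$. Equation (\ref{WX}) keeps $W_X$ below $W_\lambda/2$ except during a bounded number of final e-folds. During those, the dominated convergence used above gives $W_X=(\tau_1/\tau)^{2\alpha}W_\lambda[1+o(1)]$ uniformly. The threshold is therefore first reached within $o(1)$ e-folds of $t_1$. For $\alpha\ge2$ we have $W_Y\le cE/H^2$. Using a small fixed fraction of $E$ and lowering $\ln a_1$ by a constant makes both $W_X$ and $W_Y$ less than $Q_*^2/2$. This proves (b), and with it Eqs.~(\ref{main}) and (\ref{main2}).

We finally check (c). For $k\le am$ we have $\omega+1/\tau\le caH$. By Eqs.~(\ref{two}) and (\ref{D}), the kinetic, gradient and mass terms of these modes are at most $cH^2(W_X+W_Y)\le cH^2Q_*^2$. For $k>am$ we have $|u_k|^2\le c/\omega$ and $|u_k'|^2\le c\omega$. The corresponding terms therefore differ from their zero-point values by at most
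\beq
\frac c{a^4}\int_k\omega\left(\sqrt{1+s_k}-1\right)\le\frac{cE}{a^4}.
\eeq
After the usual subtraction of the zero-point terms, $P_Q/\rho_Q=-1+O(\delta+Q_*^2/M_p^2)$ throughout the interval. Hence (c) is satisfied.

One may ask whether the growth of $W$ could be due to rare regions, with typical regions surviving much longer. Let $\alpha<2$, and consider any translation invariant state obeying Eq.~(\ref{budget}). Take a smooth real function $\psi$ supported in the unit ball, with $\int|\psi|=1$ and Fourier transform $|\hat\psi(\vec k)|^2\le ck^p$. A high power of the Laplacian of a bump function will do. If $|\bar Q|\le Q_*$ throughout a comoving ball of radius $1/K$, then
\beq
Z=\int d^3x\,K^3\psi(K\vec x)\bar Q(t,\vec x)
\eeq
obeys $|Z|\le Q_*$. Write $Z=\sigma(B+B^\dagger)$ with $[B,B^\dagger]=1$. For $aH\ge K$, Eq.~(\ref{Qk}) gives
\beq
\sigma^2=\int_{k\le am}|\hat\psi(\vec k/K)Q_k|^2\asymp\frac{H^2}{(K\tau)^{2\alpha}},\qquad
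\langle B^\dagger B\rangle\le\frac E{\sigma^2}\sup_{k\le am}\frac{|\hat\psi(\vec k/K)Q_k|^2}{\omega}\le\frac{cE}{K^4}\le c .
\eeq
Any wave function obeys $|\Psi(x)|^2\le\|\Psi\|\,\|d\Psi/dx\|$. The probability density of $B+B^\dagger$ is therefore at most $(\langle B^\dagger B\rangle+1/2)^{1/2}$, and concavity extends this to mixed states. The probability that the ball is still below threshold after $\cN$ e-folds is at most
\beq
\frac{cQ_*}{\sigma}\le c\,e^{-\alpha(\cN-\cN_{\max})} .
\eeq
So the limit also holds in probability.

Let us now insert $f=M_p$ and $Q_*=10^{-3}M_p$. At this threshold the potential has dropped by one part in $10^6$. We allow the same tolerance at the start, $\delta=10^{-6}$, which corresponds to about one percent of the energy density of the microwave background. Equation (\ref{CI}) gives $C=0.688$ and $I=1.869$, and Eq.~(\ref{asym}) gives $K\simeq0.2\,$meV. Then Eq.~(\ref{main}) becomes
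\beq
\cN_{\max}\simeq67.27+96.06\simeq163 .
\eeq
A different tolerance adds $\frac14\ln(\delta/10^{-6})$. The N=2 PNGB quintessence can thus expand the Universe by a factor $e^{163}\simeq10^{71}$, compared with $10^{42}$ in Ref.~\cite{CL}, and no allowed state expands it further before reaching the threshold.

\section{DISCUSSIONS AND CONCLUSIONS}

We have obtained two limits on the fast-roll acceleration of the N=2 PNGB quintessence. For $f=M_p$, no mass history gives as many as 100 e-folds, while the maximum over quantum states is 163. For general $f$, Eqs.~(\ref{main}) and (\ref{main2}) combine at leading order into
\beq
\cN_{\max}\simeq\left[\frac1\alpha+\min\left(\frac12,\frac1\alpha\right)\right]\ln\frac{M_p}H .
\eeq
Only the height and curvature of the maximum entered, so this law applies to any quadratic hilltop.

It changes the condition for trans-Planckian censorship, $\cN<\ln(M_p/H)$ \cite{TCC}. Mass histories respect this inequality when $\alpha>1$. All allowed states respect it when $\alpha>2$, that is, for $m^2>10H^2$ or $f<0.77M_p$, and some violate it whenever $\alpha<2$. The model with $f=M_p$ lies between the two thresholds. Our result does not itself rely on trans-Planckian modes, since the integrals are dominated by momenta near $K$.

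The bounds on $F$ limit what can be achieved by tuning the initial conditions. Equation (\ref{F1}), or $m<146H_0$, turns the estimate of Ref.~\cite{ST} into an inequality for every mass history ending before redshift 49, whatever the scale of inflation. For such histories it excludes the value $F\simeq0.0045M_p$ discussed in Ref.~\cite{Cicoli}. It also bounds from above the range $m\ge O(10^2)H_0$ that Ref.~\cite{STT} obtains from the axion weak gravity conjecture. If $M^4=M_p^4e^{-S}$, then $S=277.3$ and $FS>1.95M_p$, which exceeds the proposed sharp bound $\frac\pi2\sqrt{3/2}\,M_p=1.92M_p$ \cite{ERRT}. This margin is small, and it is lost if the instanton prefactor is lower by a factor of about 50. Equation (\ref{F2}) cannot be evaded by any choice of state. Neither bound applies to a field that is still held on the hilltop by other interactions after redshift 49.

Two limitations remain. First, the optimal state is finely tuned, and Eq.~(\ref{hundred}) shows that no mass history prepares it. It establishes the maximum, but does not solve the initial condition problem. Second, we have used the quadratic potential on a prescribed background. We checked that the neglected stress tensor stays small, but we have not solved the interacting problem. The phases $\theta_k$ would have to be readjusted for any change of the background, and we have not proved that the maximum is still attained when self-interactions and metric perturbations are included.

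\end{document}
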